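\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\def\norm#1{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\eps}{\epsilon}
\newcommand{\conv}{\mathop{\rm conv}}
\newcommand{\interior}{\mathop{\rm int}}
\newcommand{\PF}{\noindent{\em Proof.} }
\newcommand{\QED}{\hspace{.1in}\rule{.1in}{.1in}\medskip}

\newtheorem{DE}{Definition}[section]
\newtheorem{PR}[DE]{Proposition}
\newtheorem{LE}[DE]{Lemma}
\newtheorem{EX}[DE]{Example}
\newtheorem{RE}[DE]{Remark}
\newtheorem{THM}[DE]{Theorem}

\begin{document}

\begin{center}
{\Large \bf Cutting-planes for convex quadratics outside overlapping sets,\\
and the limits of semidefinite formulations}

\vskip 0.2cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the convex hull of $\{(x,q) : q \ge Q(x),\ x \in \R^d - P\}$, where $Q$ is a positive-definite quadratic. Bienstock and Michalka separate from this hull in polynomial time when $P$ is one open polyhedron or ellipsoid. We allow a union of arbitrarily many such sets, provided that at most $k$ of their boundaries pass through any feasible point. The running time is a polynomial of degree $O(k)$, which is optimal under the exponential time hypothesis. Conic formulations cannot replace this algorithm: already for two ellipsoids the hull may have no semidefinite representation of any size. The same method shows that the lifted hull of the two-trust-region (CDT) problem has, in general, no semidefinite representation in any dimension $d \ge 3$. We determine all exceptions among transversal pairs of ellipsoids.
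\end{abstract}

\section{Introduction}
When a convex function $Q$ is minimized over a nonconvex set, one often knows a region $P$ whose interior holds no feasible point. To turn this knowledge into cutting-planes one must separate from the convex hull of
\begin{equation}\label{Sdef}
S \ \doteq \ \{\, (x,q) \in \R^d \times \R \ : \ q \ge Q(x), \ \ x \in \R^d - \interior(P) \,\}.
\end{equation}
Bienstock and Michalka \cite{BM} classified the supporting inequalities of $\conv(S)$. Their main algorithmic result \cite[Theorem IV(i)]{BM} is polynomial-time separation when $Q$ is a positive-definite quadratic and $P$ is a polyhedron or an ellipsoid. A cutting-plane method, however, discovers many excluded regions, and these overlap. This paper determines how the difficulty of $\conv(S)$ grows with the overlap.

Let $g_1,\ldots,g_n$ be polynomials of degree at most two on $\R^d$, not necessarily convex, and let $I_1,\ldots,I_m$ partition $\{1,\ldots,n\}$. Put
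\begin{equation}\label{Pdef}
G_j \doteq \max_{i \in I_j} g_i, \qquad P_j \doteq \{x : G_j(x) < 0\}, \qquad P \doteq \bigcup_{j=1}^m P_j, \qquad F \doteq \R^d - P .
\end{equation}
We say that the {\em overlap} is at most $k$, where $k \ge 1$, if each $x \in F$ satisfies $G_j(x) = 0$ for at most $k$ indices $j$. For open polyhedra and ellipsoids this counts the boundaries through $x$. A polyhedron counts once, however many of its facets contain $x$. The result of \cite{BM} concerns $m = k = 1$.

We work in the bit model. {\em Separation} is the following task: given a rational point $(\bar x,\bar q)$ and a rational $0<\eps<1$, either return a rational inequality that is valid for $S$ and violated by $(\bar x,\bar q)$, or correctly report that $(\bar x,\bar q)$ is within distance $\eps$ of $\conv(S)$. Validity of the cut is exact. Some tolerance is already implicit in \cite{BM}, where the cuts involve square roots and eigenvalues. We write $L$ for the bit size of the entire input, $\eps$ included. Our results are as follows.\\

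\noindent {\bf Theorem I.} \hspace{.1in} Let $Q$ be a positive-definite quadratic, and let $P$ be as in (\ref{Pdef}), with rational data and overlap at most a given $k$. Then one can separate from $\conv(S)$ in time $(n+d)^{O(k)} L^{O(1)}$.\\

\noindent There is no restriction on $m$, $n$ or $d$, and no constraint qualification. The dependence on $k$ is best possible:\\

\noindent {\bf Theorem II.} \hspace{.1in} Let $Q(x) = \norm{x}^2$ and let $P$ be a union of $k$ concentric open ellipsoids. Separation from $\conv(S)$ is NP-hard when $k$ is part of the input, and W[1]-hard with parameter $k$. Under the exponential time hypothesis it cannot be done in time $\varphi(k) L^{o(k)}$, for any computable $\varphi$.\\

\noindent For one ellipsoid, $\conv(S)$ is described by two convex quadratic inequalities. One might therefore expect a conic formulation behind Theorem I. This fails at the first opportunity. Recall that a {\em spectrahedral shadow} is a set of the form $\{z : M(z,w) \succeq 0 \mbox{ for some } w\}$, where $M$ is an affine map into symmetric matrices. The order of $M$ and the length of $w$ are arbitrary but finite.\\

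\noindent {\bf Theorem III.} \hspace{.1in} For each $d \ge 21$ there are an explicit positive-definite quadratic $Q$ and an explicit union $P$ of two open ellipsoids in $\R^d$ such that neither $\conv(S)$ nor its closure is a spectrahedral shadow.\\

\noindent In particular, the convex hull of a set defined by three quadratic inequalities need not be a spectrahedral shadow. Our method also applies when the two ellipsoids are imposed rather than excluded. For compact $E \subset \R^d$ let $\cH(E) \doteq \conv\{(x,xx^T) : x \in E\}$. Minimizing quadratics over $E$ is the same as minimizing linear functions over $\cH(E)$.\\

\noindent {\bf Theorem IV.} \hspace{.1in} Let $d \ge 3$ and let $E_i = \{x \in \R^d : g_i(x) \le 0\}$, $i=1,2$, be ellipsoids. Suppose that their boundaries intersect, and that $\nabla g_1$ and $\nabla g_2$ are linearly independent at each common boundary point. Then $\cH(E_1 \cap E_2)$ is a spectrahedral shadow if and only if $g_2 - \lambda g_1$ is a product of two affine functions for some $\lambda \in \R$.

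\subsection{Motivation and background}
Most work following \cite{BM} has sought explicit hulls. Conic descriptions covering one excluded ellipsoid appear in \cite{MKV} and \cite{BK}; they are related to Y{\i}ld{\i}ran's theorem on two quadratic inequalities \cite{Yil}. Yang, Anstreicher and Burer \cite{YAB} treat any number of ellipsoidal ``hollows'' with disjoint interiors; also see \cite{JY}. Such hollows have overlap at most two. For three quadratic inequalities the hull is known under additional hypotheses \cite{DMS}, \cite{BDS}, \cite{BD}. Theorem III shows that without some hypothesis there is no semidefinite description at all.

A second line of work fixes the {\em total} number of quadratic constraints. Polynomial-time algorithms in that case are due to Barvinok \cite{Bar}, Grigoriev and Pasechnik \cite{GP}, and Bienstock \cite{Bie}. With the ellipsoid method they essentially give Theorem I for fixed $m$. The algorithm in \cite{BM2} allows a fixed number of balls and complements of balls, together with linear constraints that create few faces. What is new in Theorem I is that only the local quantity $k$ enters the exponent. We borrow from \cite{GP} a deformation that keeps the Hessian of the Lagrangian at nearly full rank. As in \cite{KR}, the deformation parameter is treated as a quantified real variable.

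Minimizing a quadratic over $E_1 \cap E_2$ is the Celis-Dennis-Tapia (CDT), or two-trust-region, problem. It is polynomially solvable \cite{Bie}, and increasingly strong semidefinite relaxations of $\cH(E_1 \cap E_2)$ have been proposed \cite{BA13}, \cite{YB}, \cite{Ans}, \cite{BA26}. Exact ones are known in special cases, notably for two balls \cite{KOY}, \cite{Bur}. Theorem IV shows that no such relaxation is exact in general. Its ``if'' part uses the partition idea of \cite{KOY} and a theorem of Burer and Yang \cite{BY}; the contribution is the ``only if'' part.

The first convex semialgebraic sets that are not spectrahedral shadows were found by Scheiderer \cite{Sch}. We use his principle that a semidefinite representation yields uniform sum-of-squares certificates, which can be magnified near a general point; also see \cite{GPT}, \cite{Faw}. Bodirsky, Kummer and Thom \cite{BKT} used sums of squares with fractional exponents to treat the copositive cone; see \cite{Nis} for an extension. We magnify near a general point of a boundary curve, so that fractional exponents occur in one variable only. The new ingredients are a small polynomial that admits no certificate of this kind, and two ways of obtaining it from a pair of ellipsoids.

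\subsection{Organization}
Section \ref{separation} proves Theorems I and II. Section \ref{obstruction} develops a test, Theorem \ref{test}, for ruling out semidefinite representations. Section \ref{two} applies the test to obtain Theorems III and IV.

We use the standard properties of semialgebraic sets and maps \cite{BPR}: closure under first-order definitions, existence of semialgebraic selections, continuity off a set of lower dimension, and convergence of a bounded semialgebraic function of $\eps$ as $\eps \to 0^+$. Semialgebraic functions are not assumed continuous.

\section{Polynomial-time separation under bounded overlap}\label{separation}
For a slope $\beta \in \R^d$, the strongest valid inequality is
\begin{equation}\label{cut}
q \ \ge \ \beta^T x + v(\beta), \qquad \mbox{where} \quad v(\beta) \doteq \min\{Q(x) - \beta^T x : x \in F\}.
\end{equation}
It supports $S$, and so it falls under the classification in \cite[Theorem I]{BM}. We first compute $v(\beta)$, and then choose $\beta$.

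\subsection{Computing the right-hand side}
\begin{THM}\label{opt}
Let $h$ be a rational positive-definite quadratic and let the overlap be at most $k$. In time $(n+d)^{O(k)}L^{O(1)}$ one can decide whether $F$ is empty and, if it is not, compute $h^* \doteq \min_F h$ exactly as a real algebraic number.
\end{THM}

\noindent We will describe a minimizer of a perturbed problem by $O(k)$ parameters. Put $g_0 \doteq h$. For $0 \le i \le n$ and $\delta > 0$ let
$$ C_i \doteq \mbox{diag}\Big(\frac{1}{i+1},\ldots,\frac{1}{i+d}\Big), \qquad
g_i^\delta(x) \doteq g_i(x) + \delta\, x^T C_i x \ = \ x^T(A_i + \delta C_i)x + 2 b_i^T x + c_i,$$
with $A_i$ symmetric. Let $F^\delta \doteq \{x : \max_{i \in I_j} g_i^\delta(x) \ge 0 \mbox{ for } 1 \le j \le m\}$. This is a closed set containing $F$.

\begin{LE}\label{rank}
For all but finitely many $\delta$ the following holds. If $T \subseteq \{0,\ldots,n\}$, $|T| \le k+1$ and $0 \ne \lambda \in \R^T$, then $\sum_{i \in T}\lambda_i (A_i + \delta C_i)$ has rank at least $d-k$.
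\end{LE}
\PF Fix $T$. Consider the points $[\delta_0:\delta_1]$ of the complex projective line for which some complex $\lambda \ne 0$ makes the rank of $\sum_{i\in T} \lambda_i(\delta_0 A_i + \delta_1 C_i)$ less than $d-k$. They form the projection of a projective algebraic set, and so a Zariski closed set. Every square submatrix of the Cauchy matrix $(1/(i+l))$ is nonsingular. Hence at most $|T|-1 \le k$ diagonal entries of $\sum_i \lambda_i C_i$ vanish. The closed set thus omits $[0:1]$, and is finite. \QED

Let $T$ be as in the lemma, and let $B \subseteq \{1,\ldots,d\}$ have a complement $N$ with $|N| \le k$. Write $M = \sum_{i\in T} \lambda_i(A_i+\delta C_i)$ and $b = \sum_{i \in T}\lambda_i b_i$. When $\det M_{BB} \ne 0$, define the {\em candidate} $x = X_{T,B}(\delta,\lambda,\xi)$, for $\xi \in \R^N$, by
$$ x_N = \xi, \qquad x_B = -M_{BB}^{-1}(b_B + M_{BN}\,\xi). $$
An empty determinant is taken to be $1$.

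\begin{LE}\label{candidate}
Suppose $F \neq \emptyset$. For all small $\delta > 0$, some candidate $x^\delta$ lies in $F^\delta$ and satisfies $h(x^\delta) \le h^* + O(\delta)$.
\end{LE}
\PF Let $x^*$ minimize $h$ on $F$, and let $x^\delta$ minimize $g_0^\delta$ on $F^\delta$. Then $h(x^\delta) \le g_0^\delta(x^\delta) \le g_0^\delta(x^*) = h^* + O(\delta)$, so $x^\delta$ stays bounded as $\delta \to 0$. Let $J$ be the set of $j$ with $\max_{i \in I_j} g_i^\delta(x^\delta) = 0$. For small $\delta$ we have $|J| \le k$. Otherwise a subsequence with constant $J$ would converge to a point of $F$ at which more than $k$ of the $G_j$ vanish.

For each $j \in J$ pick one $i(j) \in I_j$ with $g^\delta_{i(j)}(x^\delta) = 0$. Every point near $x^\delta$ that satisfies these $|J|$ equations lies in $F^\delta$. So $x^\delta$ is a local minimizer of $g_0^\delta$ subject to the equations. With $T = \{0\} \cup \{i(j) : j \in J\}$, the gradients $\nabla g_i^\delta(x^\delta)$, $i \in T$, are therefore linearly dependent. That is, $Mx^\delta + b = 0$ for some $\lambda \ne 0$. By Lemma \ref{rank} the symmetric matrix $M$ has rank at least $d-k$, and so it has a nonsingular principal submatrix $M_{BB}$ with $|B| \ge d-k$. Thus $x^\delta$ is a candidate. \QED

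\noindent{\em Proof of Theorem \ref{opt}.} Let $\Phi(\theta)$ be the statement:
\begin{quote}
For every $\eta > 0$ there are $\delta \in (0,\eta)$, $\lambda \in \R^{k+1}$ and $\xi \in \R^k$ such that, for some pair $(T,B)$, the point $x = X_{T,B}(\delta,\lambda,\xi)$ is defined, lies in $F^\delta$, and has $h(x) \le \theta + \eta$.
\end{quote}
Here surplus entries of $\lambda$ and $\xi$ are ignored. If $F \ne \emptyset$ and $h^* \le \theta$, then $\Phi(\theta)$ holds by Lemma \ref{candidate}. Conversely, if $\Phi(\theta)$ holds then the points $x$ stay bounded as $\eta \to 0$, and any limit point lies in $F$ and has $h \le \theta$. So $\Phi$ defines $[h^*,\infty)$, or the empty set if $F = \emptyset$.

There are $(n+d)^{O(k)}$ pairs $(T,B)$. After clearing the denominators $(\det M_{BB})^2$, the formula involves $(n+d)^{O(k)}$ polynomials of degree $O(d)$ in $O(k)$ variables. Their coefficients have size $L^{O(1)}$ and can be found by interpolation within the stated time.

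We now apply quantifier elimination \cite{Ren}, \cite[Chapter 14]{BPR}. Consider a formula with one free variable, two quantifier blocks of sizes $1$ and $O(k)$, and $s$ polynomials of degree at most $D$ and coefficient size $\ell$. An equivalent quantifier-free formula can be computed with $(sD)^{O(k)}\ell^{O(1)}$ bit operations and $(sD)^{O(k)}$ evaluations of the Boolean part. Univariate root isolation then yields $h^*$. \QED

\begin{RE}
Positive-definiteness served only to keep points bounded. If some $P_j$ is the exterior of an ellipsoid, the sets $F^\delta$ lie in a common compact set for small $\delta$, and Theorem \ref{opt} holds for every quadratic $h$. This covers the CDT problem with any number of polyhedral or ellipsoidal hollows of bounded overlap.
\end{RE}

\subsection{Choosing the slope}
\noindent{\em Proof of Theorem I.} If $F = \emptyset$, return $0 \ge 1$. Otherwise let $q_0 = \min_{\R^d} Q$ and $R = 2(1+|\bar q - q_0|)/\eps$. The violation of (\ref{cut}) at $(\bar x,\bar q)$ is the finite concave function $\psi(\beta) \doteq v(\beta) + \beta^T \bar x - \bar q$.

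Suppose that $(\bar x,\bar q)$ is farther than $\eps$ from $\conv(S)$. Then some unit vector $(u,u_0)$ satisfies $u_0(q - \bar q) - u^T(x - \bar x) \ge \eps$ on $S$, and necessarily $u_0 \ge 0$. Also $(q - \bar q)/R \ge -\eps/2$ on $S$. Add these inequalities and divide by $u_0 + 1/R \le 2$. This gives $\psi(\beta) \ge \eps/4$ for $\beta = u/(u_0+1/R)$, and $\norm{\beta} \le R$.

A convex function whose values can be approximated to any accuracy can be minimized over a ball, to any accuracy, in oracle-polynomial time \cite[Theorem 4.3.13]{GLS}. With Theorem \ref{opt} as the oracle we find a rational $\hat\beta$ with $\psi(\hat\beta) \ge \max_{\norm{\beta} \le R}\psi(\beta) - \eps/16$. We then find a rational $\hat v \in [v(\hat\beta) - \eps/16,\, v(\hat\beta)]$. The inequality $q \ge \hat\beta^T x + \hat v$ is valid for $S$. If it is violated we return it. If not, the previous paragraph shows that $(\bar x,\bar q)$ is within $\eps$ of $\conv(S)$. \QED

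\subsection{Optimality of the exponent}
We reduce from the problem of finding a clique of size $K$ in a graph with vertices $1,\ldots,\nu$, where $2 \le K \le \nu$. The idea is that three quadratic equations can force a distribution to have variance zero. Take variables $x = (x_0,x^1,\ldots,x^K)$ with $x_0 \in \R$ and $x^j \in \R^\nu$, and abbreviate $t_j = \sum_i i\,x^j_i$. Let $\phi_1,\ldots,\phi_{3K+1}$ be the quadratic forms
\begin{equation}\label{moments}
\sum_i (x^j_i)^2 - x_0^2, \qquad \sum_i i\,(x^j_i)^2 - t_j x_0, \qquad \sum_i i^2 (x^j_i)^2 - t_j^2 \qquad (1 \le j \le K),
\end{equation}
together with $\sum_{j<j'}\sum_{i \not\sim i'} x^j_i x^{j'}_{i'}$. Here $i \not\sim i'$ means that $i$ and $i'$ are equal or nonadjacent.

\begin{LE}\label{gap}
If the graph has a $K$-clique, the $\phi_l$ have a common nonzero root. If not, then $\max_l |\phi_l(x)| \ge \gamma\norm{x}^2$ for all $x$, where $\gamma = \nu^{-C}$ and $C$ is an absolute constant.
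\end{LE}
\PF For a clique $i_1,\ldots,i_K$ take $x_0 = 1$ and let $x^j$ be the $i_j$-th unit vector.

Conversely, suppose $x \ne 0$ and $|\phi_l(x)| < \gamma \norm{x}^2$ for all $l$. Summing the first forms in (\ref{moments}) gives $\norm{x}^2 \le (K+1)x_0^2 + K\gamma\norm{x}^2$. We may therefore scale so that $x_0 = 1$ and $\norm{x}^2 \le 2(K+1)$. Write $\approx$ for equality up to $\nu^{O(1)}\sqrt{\gamma}$, with exponent independent of $C$. Combining the three forms in (\ref{moments}) with multipliers $t_j^2$, $-2t_j$ and $1$ gives
$$ \sum_i (i - t_j)^2 (x^j_i)^2 \ \le \ \nu^{O(1)}\gamma .$$
Let $i_j$ be a vertex nearest to $t_j$. Every other $i$ has $|i - t_j| \ge 1/2$, and so $x^j_i \approx 0$. Hence $(x^j_{i_j})^2 \approx 1$, and then $t_j \approx i_j$. Since also $t_j \approx i_j x^j_{i_j}$, we get $x^j_{i_j} \approx 1$. Thus $\phi_{3K+1}(x)$ is $\approx$ the number of pairs $j<j'$ with $i_j \not\sim i_{j'}$. For $C$ large this integer must be zero, and the $i_j$ form a clique. \QED

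\noindent{\em Proof of Theorem II.} Choose $\kappa = \nu^{-O(1)}$ with $\kappa|\phi_l(x)| \le \norm{x}^2/2$ for all $l$ and $x$. Let $P$ be the union of the $k = 6K+2$ ellipsoids $\norm{x}^2 \pm \kappa\phi_l(x) < 1$. Then
$$F = \{x : \norm{x}^2 \ge 1 + \kappa\max_l|\phi_l(x)|\}.$$
If there is a clique, $F$ contains two opposite unit vectors, and so $(0,1) \in \conv(S)$. If there is none, $q \ge 1 + \kappa\gamma$ on $S$. One separation call at $(0,1)$ with $\eps = \kappa\gamma/2$ tells these cases apart, and $L = \nu^{O(1)}$. The clique problem is NP-hard and W[1]-hard, and under the exponential time hypothesis it has no algorithm of running time $\varphi(K)\nu^{o(K)}$ \cite{CHKX}. \QED

\section{An obstruction to semidefinite representations}\label{obstruction}
This section has three steps. A semidefinite representation gives sum-of-squares certificates from one finite-dimensional space (Lemma \ref{sos}). That property survives magnification (Lemma \ref{limit}). Finally, it fails for the translates and dilates of one particular polynomial (Lemma \ref{model} and Proposition \ref{orbit}).

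\begin{DE}
A family $\cG$ of functions on a semialgebraic set $\Omega$ is {\em uniformly SOS} if there is a finite-dimensional space $U$ of semialgebraic functions on $\Omega$ such that each member of $\cG$ is a sum of squares of elements of $U$.
\end{DE}

\noindent If the entries of $u = (u_1,\ldots,u_N)^T$ are a basis of $U$, these sums are the functions $\norm{Bu}^2$ with $B \in \R^{N\times N}$. They are closed under pointwise limits. Indeed, $u$ takes linearly independent values at some $N$ points, and so the matrices $B$ of a convergent sequence are bounded.

The first lemma is known \cite{GPT}, \cite{Sch}, \cite{Faw}; we recall its short proof.

\begin{LE}\label{sos}
Let $\Omega$ be semialgebraic, and suppose that $\conv(\Omega)$ or its closure is a spectrahedral shadow. Then the affine functions that are nonnegative on $\Omega$ are uniformly SOS on $\Omega$.
\end{LE}
\PF Let $M(z,w) \succeq 0$ be the representation. Restrict $(z,w)$ to the affine hull of its solution set, and remove the common kernel of the matrices $M(z,w)$ there. The inequality is then strictly feasible. By semidefinite duality, an affine $\ell$ that is nonnegative on $\Omega$ satisfies $\ell(z) = \mbox{tr}(Y M(z,w)) + y_0$ on this affine hull, with $Y \succeq 0$ and $y_0 \ge 0$. Select a feasible $w(z)$ semialgebraically for $z \in \Omega$, and put $R(z) = M(z,w(z))^{1/2}$. Then $\ell(z) = \norm{Y^{1/2}R(z)}_F^2 + y_0$. Let $U$ be spanned by $1$ and the entries of $R$. \QED

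\begin{DE}
A {\em magnification} from $\Omega'$ to $\Omega$ is a semialgebraic map $(\eps,y) \mapsto x(\eps,y) \in \Omega$ which, for each $y \in \Omega'$, is defined for all small $\eps>0$. A function $\psi$ on $\Omega'$ is a {\em limit of $\cG$} under it if
$$\psi(y) \ = \ \lim_{\eps\to 0^+} \psi_\eps(x(\eps,y)) \quad \mbox{for all } y \in \Omega',$$
where $\psi_\eps \in \cG$ for all small $\eps$ and $(\eps,x)\mapsto \psi_\eps(x)$ is semialgebraic.
\end{DE}

\noindent The next lemma is a semialgebraic form of the lower semicontinuity of positive semidefinite rank \cite{FGPRT}.

\begin{LE}\label{limit}
If $\cG$ is uniformly SOS, then so is the family of its limits under a fixed magnification.
\end{LE}
\PF Given $\psi_\eps$, select $B(\eps)$ semialgebraically with $\psi_\eps = \norm{B(\eps)u}^2$. For each $y$, the vector $B(\eps)\,u(x(\eps,y))$ is bounded and semialgebraic in $\eps$. Hence it converges to some $r(y)$. The map $r$ is semialgebraic, and $\psi = \norm{r}^2$.

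Let $U'$ be spanned by the entries of all maps $r$ obtained in this way. Take any $N+1$ such entries and any $N+1$ points of $\Omega'$. The matrix of values is a limit of matrices of rank at most $N$, because $\dim U = N$. Therefore $\dim U' \le N$. \QED

\noindent We now introduce the polynomial on which both negative results rest:
\begin{equation}\label{fdef}
f(t,a) \ \doteq \ (a + p(t))^2 - 4ta, \qquad \mbox{where} \quad p(t) \doteq t(t+1)^2 .
\end{equation}
By a {\em fractional polynomial} we mean a finite linear combination of monomials $t^i a^r$, with $i$ a nonnegative integer and $r$ rational. We view it as a function on $a>0$, where distinct monomials are linearly independent.

\begin{LE}\label{model}
{\bf (a)} $f(t,a) \ge 0$ whenever $a \ge 0$. {\bf (b)} $f$ is not a sum of squares of fractional polynomials.
\end{LE}
\PF (a) This is clear for $t \le 0$. For $t>0$ we have $(a+p)^2 \ge 4ap \ge 4at$.

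(b) Suppose $f = \norm{h}^2$, where $h = \sum_r h_r(t)\,a^r$ and the $h_r$ are vector-valued polynomials. The extreme powers of $a$ cannot cancel. So only $0 \le r \le 1$ occur, with $\norm{h_0}^2 = p^2$ and $\norm{h_1}^2 = 1$. Thus $h_1$ is a constant unit vector. Each entry of $h_0$ is bounded by $|p|$, and $p$ has only real roots. Hence $h_0 = p\,e$ for a constant unit vector $e$.

Since $f(0,a) = a^2$, the same argument gives $h(0,a) = a\,h_1$. Therefore
$$ -2a \ = \ \frac{\partial f}{\partial t}(0,a) \ = \ 2a \sum_r h_1^T h_r'(0)\, a^r .$$
Comparing coefficients of $a$ and using $p'(0) = 1$, we find $h_1^T e = -1$. So $h_1 = -e$.

Now give $t$ weight $1$ and $a$ weight $3$, and write $a = \omega^3$. The part of $f$ of highest weight is $(t^3+\omega^3)^2$. So the part of $h$ of highest weight has the form
$$ H \ = \ t^3 e + t^2\omega\, e' + t\,\omega^2 e'' - \omega^3 e, \qquad \mbox{with} \quad \norm{H}^2 = (t^3+\omega^3)^2 .$$
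The coefficients of $t^5\omega$ and $t\omega^5$ give $e^Te' = e^Te'' = 0$. Hence $e^TH(-1,1) = -2$. But the last identity is one of polynomials, and it forces $H(-1,1) = 0$. \QED

\noindent For $b \in \R$ and $\sigma>0$ define
\begin{equation}\label{fbs}
f_{b,\sigma}(t,a) \ \doteq \ \sigma^6 f\Big(\frac{t-b}{\sigma},\frac{a}{\sigma^3}\Big) \ = \ \big(a + (t-b)(t-b+\sigma)^2\big)^2 - 4\sigma^2(t-b)\,a .
\end{equation}

\begin{PR}\label{orbit}
The family of all $f_{b,\sigma}$ is not uniformly SOS on $\R\times(0,1)$.
\end{PR}
\PF Suppose that it is, with space $U$. We first recall Puiseux's theorem with a parameter. For all but finitely many $b$, a given semialgebraic function $u$ has a convergent expansion
\begin{equation}\label{puiseux}
u(t,a) \ = \ \sum_{i \ge 0}\ \sum_{j \ge -j_0} c_{ij}\,(t-b)^i a^{j/\mu}, \qquad \mu \mbox{ a positive integer},
\end{equation}
on some rectangle $|t-b|<\delta$, $0<a<\delta$. To see this, take a nonzero squarefree polynomial $\Pi$ with $\Pi(t,a,u(t,a)) = 0$. For all but finitely many $b$, the function $u$ is continuous on such a rectangle, and the leading coefficient and discriminant of $\Pi$ in its last variable have no complex zeros near $(b,0)$ outside $a=0$. The roots of $\Pi$ then form a finite covering of the product of a disc and a punctured disc, and they grow at most like a power of $1/|a|$. So each root is a Laurent series in some $a^{1/\mu}$, as in (\ref{puiseux}).

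Fix a $b$ that works for a basis of $U$, and restrict $U$ to a common rectangle. Give $t-b$ weight $1$ and $a$ weight $3$. The terms of least weight in (\ref{puiseux}) are finite in number; call their sum the initial form of $u$. Take a basis $u_1,\ldots,u_N$ adapted to the filtration by least weight. Its initial forms, of weights $w_1,\ldots,w_N$ say, are linearly independent. As $\sigma\to 0$,
$$ v_\sigma(t,a) \ \doteq \ \big(\sigma^{-w_i}\,u_i(b+\sigma t,\sigma^3 a)\big)_{i=1}^N \ \longrightarrow \ v(t,a) $$
pointwise on $a>0$, where the entries of $v$ are linearly independent fractional polynomials.

The certificate for $f_{b,\sigma}$ gives a matrix $B_\sigma$ with $f = \norm{B_\sigma v_\sigma}^2$ wherever $v_\sigma$ is defined. Evaluating at $N$ points where $v$ takes independent values shows that $B_\sigma$ stays bounded. A limit point $B$ satisfies $f = \norm{Bv}^2$, contrary to Lemma \ref{model}(b). \QED

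\begin{THM}\label{test}
Let $\cG$ be a family of functions on $\Omega$, and fix a magnification from $\R\times(0,1)$ to $\Omega$. Suppose that $f_{b,\sigma}+\eta$ is a limit of $\cG$ for all $b \in \R$, $\sigma>0$ and $\eta>0$. Then $\cG$ is not uniformly SOS.
\end{THM}
\PF Otherwise, by Lemma \ref{limit}, all $f_{b,\sigma}+\eta$ are sums of squares from one finite-dimensional space. Letting $\eta\to0$, so are all $f_{b,\sigma}$. This contradicts Proposition \ref{orbit}. \QED

\section{The case of two ellipsoids}\label{two}

\subsection{Excluding two ellipsoids}
Here we prove Theorem III. The difficulty is that $Q$ is fixed, so that only the affine part of an inequality is at our disposal. We arrange that, at feasible points where $Q$ is small, the coordinates are close to geometric progressions. Affine functions can then imitate polynomials.

Let $d \ge 21$ and write
$$x = (y_1,\ldots,y_6,\ z_0,\ldots,z_6,\ w_0,\ldots,w_{d-14}) \in \R^d.$$
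Put $y_0 \doteq 1$, $\hat x \doteq (y_0,x) = (y,z,w)$ and $\tau \doteq y_1$. Let $J$ shift each of the three blocks by one place and fill in a zero; for example $Jz = (z_1,\ldots,z_6,0)$. Define
$$ \gamma_0 \doteq \norm{x}^2 - 1, \qquad \gamma_1 \doteq \hat x^T J\hat x - 2\tau, \qquad Q(x) \doteq \norm{J\hat x}^2 - 2\tau^2 + 6\gamma_0, $$
$$ P \ \doteq \ \{x : \gamma_0 + \gamma_1 < 0\} \ \cup \ \{x : \gamma_0 - \gamma_1 < 0\}. $$
The quadratic part of $\gamma_1$ is a sum of products of consecutive coordinates, and so it is less than $\norm{x}^2$ in absolute value for $x \ne 0$. Hence $P$ is a union of two open ellipsoids, both containing $0$, and $F = \{x : \gamma_0 \ge |\gamma_1|\}$. Since $\norm{J\hat x}^2 \ge \tau^2$, the quadratic form $Q+6$ is at least $5\norm{x}^2$. So $Q$ is positive-definite.

The vector $D \doteq J\hat x - \tau\hat x$ measures how far the blocks are from progressions with ratio $\tau$. Expanding $\norm{D}^2$ gives the identity
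\begin{equation}\label{QD}
Q \ = \ \norm{D}^2 + 2\tau\gamma_1 + (6-\tau^2)\,\gamma_0 .
\end{equation}

Fix $b$, $\sigma>0$ and $\eta>0$. By (\ref{fbs}) we can write
\begin{equation}\label{target}
f_{b,\sigma}(t,1-c) + \eta \ = \ 1 + c^2 + \alpha(t)\,c + \beta(t),
\end{equation}
where $\alpha$ is a cubic and $\beta$ is monic of degree six. By Lemma \ref{model}(a) this function is at least $\eta$ for $c \le 1$. For $0<\eps<1$, relate $t$ and $\tau$ by
$$\tau \ = \ \eps^7(1+\eps t),$$
and expand $\eps^{98}\alpha(t) = \sum_{i=0}^6\alpha_i\tau^i$ and $\eps^{98}\beta(t) = \sum_{i=0}^6\beta_i\tau^i$. Since $t = (\tau-\eps^7)/\eps^8$, all the $\alpha_i$ and $\beta_i$ are $O(\eps^{50})$. Here and below, constants may depend on $b$, $\sigma$, $\eta$ and $d$. Define the affine function
$$ \ell_\eps(x) \ \doteq \ \sum_{i=0}^6 (\alpha_i z_i + \beta_i y_i). $$

\begin{LE}\label{valid}
For all small $\eps$, the inequality $q + \ell_\eps(x) \ge 0$ is valid for $S$.
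\end{LE}
\PF Let $x \in F$; all estimates will be uniform in $x$. If $\norm{x}^2 \ge 2$, then $Q \ge 2\norm{x}^2 \ge |\ell_\eps|$ for small $\eps$. So assume $\norm{x}^2 \le 2$. Then $6-\tau^2-2|\tau| \ge 1$, and (\ref{QD}) gives
\begin{equation}\label{growth}
Q \ \ge \ \norm{D}^2 + \gamma_0, \qquad \gamma_0 \ge 0 .
\end{equation}
Set $y_7 = z_7 = 0$. For $0 \le i \le 7$ we have
\begin{equation}\label{telescope}
z_i - \tau^i z_0 \ = \ \sum_{j<i}\tau^{i-1-j}(z_{j+1} - \tau z_j),
\end{equation}
and likewise for $y$. The differences on the right are entries of $D$. Let $c$ be the point of $[-1,1]$ nearest to $z_0$. Since $z_0^2 \le 1+\gamma_0$, we have $|z_0 - c| \le \gamma_0$. Using (\ref{telescope}) for $i \le 6$,
$$ \ell_\eps \ = \ \eps^{98}\big(\alpha(t)c+\beta(t)\big) + O(\eps^{50})\,(\norm{D}+\gamma_0). $$
The error term is at most $\eps\norm{D}^2 + \gamma_0 + O(\eps^{99})$ in absolute value. Using (\ref{telescope}) for $i=7$ and the Cauchy-Schwarz inequality,
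$$\norm{D}^2 \ \ge \ \frac{\tau^{14}(1+c^2)}{1+\tau^2+\cdots+\tau^{12}}.$$
Together with (\ref{growth}) these estimates yield
\begin{equation}\label{lower}
\eps^{-98}(Q+\ell_\eps) \ \ge \ \frac{(1-\eps)(1+\eps t)^{14}}{1+\tau^2+\cdots+\tau^{12}}\,(1+c^2) + \alpha(t)c + \beta(t) - O(\eps).
\end{equation}
Choose $R$ so that $\beta(t) - |\alpha(t)| \ge 1$ for $|t| \ge R$. For such $t$ the right-hand side of (\ref{lower}) is at least $1 - O(\eps)$. For $|t| \le R$ it converges uniformly to (\ref{target}), which is at least $\eta$. \QED

\begin{LE}\label{points}
There is a magnification $x(\eps,t,a)$ from $\R\times(0,1)$ to $F$, independent of $b$, $\sigma$ and $\eta$, along which $\eps^{-98}(Q+\ell_\eps)$ converges to $f_{b,\sigma}(t,a)+\eta$.
\end{LE}
\PF Fix $(t,a)$, and put $c = 1-a$ and $\theta = \eps^7(1+\eps t)$. Let $x^\circ$ have coordinates $y_i = \theta^i$, $z_i = c\,\theta^i$ and $w_i = \omega\theta^i$, where $\omega>0$ is chosen so that $\gamma_0(x^\circ) = 0$. This is possible for small $\eps$, and $\omega \to \sqrt{1-c^2} > 0$. Only the last entry of each block of $D(x^\circ)$ can be nonzero. These entries are $-\theta^7$, $-c\,\theta^7$ and $-\omega\theta^{d-13}$. Since $d - 13 \ge 8$, and since $\gamma_1 = \hat x^T D + \tau\gamma_0$ identically, we get
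$$ \norm{D(x^\circ)}^2 = \theta^{14}(1+c^2) + O(\theta^{16}), \qquad \gamma_1(x^\circ) = O(\theta^{13}), \qquad \ell_\eps(x^\circ) = \eps^{98}\big(\alpha(t)c+\beta(t)\big). $$
At the limit of $x^\circ$, the Jacobian of $(\gamma_0,\gamma_1)$ with respect to $(w_0,y_1)$ is $\mbox{diag}(2\sqrt{1-c^2},\,-1)$. By the inverse function theorem, $x^\circ$ is within $O(\theta^{13})$ of the compact set $\{\gamma_0=\gamma_1=0\} \subseteq F$. Let $x(\eps,t,a)$ be a nearest point of that set, selected semialgebraically. There $Q = \norm{D}^2$, by (\ref{QD}). Moving to this point changes $D$ by $O(\theta^{13})$ and $\ell_\eps$ by $O(\eps^{50}\theta^{13})$. As $\theta^{14}/\eps^{98}\to1$, the limit is (\ref{target}). \QED

\noindent{\em Proof of Theorem III.} Let $\cG$ consist of the affine functions that are nonnegative on $S$. By Lemma \ref{valid} it contains $\eps^{-98}(q+\ell_\eps(x))$ for small $\eps$. Compose the magnification of Lemma \ref{points} with $x\mapsto(x,Q(x))$. By Theorem \ref{test}, $\cG$ is not uniformly SOS, and Lemma \ref{sos} completes the proof. \QED

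\subsection{Intersecting two ellipsoids}
We now prove Theorem IV. The obstruction is the torsion of the curve along which the boundaries meet. We begin in dimension three.

\begin{PR}\label{torsion}
Let $E_1,E_2\subset\R^3$ be ellipsoids whose boundaries meet transversally along a nonplanar arc. Then $\cH(\partial E_1\cap E_2)$ is not a spectrahedral shadow.
\end{PR}
\PF Suppose that it is. By Lemma \ref{sos}, the quadratics that are nonnegative on $\partial E_1\cap E_2$ are uniformly SOS there. We may assume that $E_1$ is a ball. The arc lies on a sphere, so its curvature is nonzero and its osculating planes cut the sphere in circles. It is nonplanar, so its torsion is nonzero at some point $x^0$.

Project the sphere stereographically from a point, other than $x^0$, on the osculating plane at $x^0$. The circle in that plane becomes a line, whose equation vanishes to order exactly three along the image of the arc. After a similarity of the $(\xi_1,\xi_2)$-plane, $x^0$ is mapped to the origin, and near the origin the image $\Omega$ of $\partial E_1\cap E_2$ has the form
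\begin{equation}\label{cubic}
\xi_2 \ \ge \ \zeta(\xi_1), \qquad \zeta(\xi_1) = \xi_1^3 + O(\xi_1^4).
\end{equation}
After multiplication by a fixed positive polynomial $\pi(\xi)$, the affine functions on the sphere become the span $W$ of $1,\xi_1,\xi_2,\xi_1^2+\xi_2^2$. Let $\cG$ consist of the sums of products of two elements of $W$ that are nonnegative both on $\Omega$ and outside some bounded set. Each of them is $\pi^2$ times a quadratic that is nonnegative on $\partial E_1\cap E_2$; the second condition takes care of the pole. So $\cG$ is uniformly SOS on $\Omega$.

Fix $b$, $\sigma>0$ and $\eta>0$, and put $s = a+t^3$. Expanding (\ref{fdef}) shows that $f = (s+2t^2-t)^2 + 4t^2(t^2+2t)$. Therefore
$$ f_{b,\sigma} \ = \ (s+\chi(t))^2 + 4\sigma^2(t-b)^2\big((t-b+\sigma)^2-\sigma^2\big), $$
where $\chi(t) = (t-b)^3 - t^3 + 2\sigma(t-b)^2-\sigma^2(t-b)$ has degree at most two. Let $\chi_2$ be its coefficient of $t^2$. In the coordinates $(\xi_1,\xi_2) = (\eps t,\eps^3 s)$, the space $W$ is spanned by $1,t,s$ and $t^2+\eps^4s^2$. So
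$$ \psi_\eps \ \doteq \ \big(s+\chi(t)+\chi_2\eps^4s^2\big)^2 + 4\sigma^2\big((t-b)^2+\eps^4s^2\big)\big((t-b+\sigma)^2+\eps^4s^2-\sigma^2\big) $$
is a sum of products of two elements of $W$.

If $\psi_\eps<0$ then its last factor is negative, which bounds $t$ and $\eps^4s^2$. The second summand is then bounded, hence so is the first, and hence so is $s$. Thus $\psi_\eps \ge 0$ outside a compact set $K$ of the $(t,s)$-plane that does not depend on $\eps$. On $K$, $\psi_\eps$ converges uniformly to $f_{b,\sigma}$, which is nonnegative for $s \ge t^3$. By (\ref{cubic}), the points of $K$ that correspond to $\Omega$ satisfy $s \ge t^3 - O(\eps)$. Consequently $\psi_\eps+\eta\in\cG$ for all small $\eps$.

Finally, by (\ref{cubic}) the map $(\eps,t,a)\mapsto(\eps t,\eps^3(a+t^3))$ is a magnification from $\R\times(0,1)$ to $\Omega$. Under it $\psi_\eps+\eta$ tends to $f_{b,\sigma}+\eta$. This contradicts Theorem \ref{test}. \QED

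\noindent{\em Proof of Theorem IV.} {\bf Only if.} Suppose that $\cH(E_1\cap E_2)$ is a spectrahedral shadow. Let $x^0 \in X \doteq \partial E_1\cap\partial E_2$. It is a smooth point of the complex variety $\{g_1=g_2=0\}$. Let $Y$ be the irreducible component through it, which has dimension $d-2$.

We claim that $Y$ lies in a hyperplane. Suppose not. A general hyperplane section of an irreducible nondegenerate variety of dimension at least two is again irreducible and nondegenerate \cite[Proposition 18.10]{Har}. So a general three-dimensional affine subspace meets $Y$ in an irreducible nonplanar curve. The real subspaces close to one that is transversal to $X$ at $x^0$ are Zariski dense, and so one of them, $V$, has this property. (For $d=3$ take $V=\R^3$.) The boundaries of $E_1\cap V$ and $E_2\cap V$ then meet transversally along an arc of $Y\cap V$. This arc is Zariski dense in $Y \cap V$, and thus nonplanar.

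The quadratic $\mbox{dist}(x,V)^2 - g_1(x)$ is nonnegative on $E_1\cap E_2$, and it vanishes there exactly on $\partial E_1\cap E_2\cap V$. Hence $\cH(\partial E_1\cap E_2\cap V)$ is the intersection of $\cH(E_1\cap E_2)$ with a hyperplane, and is a spectrahedral shadow. This contradicts Proposition \ref{torsion} and proves the claim.

Taking real or imaginary parts, we see that a neighborhood of $x^0$ in $X$ lies in a real hyperplane $\{l_1=0\}$. It is then an open piece of the $(d-2)$-dimensional quadric $\partial E_1\cap\{l_1=0\}$, which is irreducible because $d\ge3$. So $g_2 = \lambda g_1$ on the hyperplane for some $\lambda$, and $l_1$ divides $g_2-\lambda g_1$.

\smallskip
\noindent{\bf If.} Let $g_2 = \lambda g_1 + l_1l_2$. By transversality one factor, say $l_1$, is nonconstant. Comparing quadratic parts on $\{l_1=0\}$ gives $\lambda>0$. Hence
$$ E_1\cap E_2 \ = \ \big(E_1\cap\{l_1l_2\le0\}\big) \ \cup \ \big(E_2\cap\{l_1l_2\ge0\}\big). $$
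Splitting by the signs of $l_1$ and $l_2$ gives at most four pieces, each an ellipsoid with two linear constraints. No point of $E_1$ or $E_2$ has $l_1=l_2=0$. Otherwise, as $d\ge3$, a line in $\{l_1=l_2=0\}$ would reach a point where $g_1=g_2=0$ and $\nabla g_2=\lambda\nabla g_1$.

Burer and Yang \cite{BY} give a semidefinite relaxation for an ellipsoid with linear constraints that is exact for every quadratic objective, provided that no feasible point makes two of the linear constraints tight. So the lifted hull of each piece is a compact spectrahedral shadow. The convex hull of a finite union of such sets is again a spectrahedral shadow \cite{HN}. \QED

\begin{EX}
Let $g_1 = x_1^2+x_2^2+x_3^2-1$ and $g_2 = x_1^2+3x_2^2+4x_3^2-2$. The boundaries meet transversally. The homogenization of $g_2-\lambda g_1$ has matrix $\mbox{\rm diag}(1-\lambda,\,3-\lambda,\,4-\lambda,\,\lambda-2)$, whose rank is at least three. So $g_2 - \lambda g_1$ never factors, and $\cH(E_1\cap E_2)$ is not a spectrahedral shadow. For two balls, in contrast, some $g_2-\lambda g_1$ is affine, in agreement with \cite{KOY} and \cite{Bur}.
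\end{EX}

\begin{RE}
(a) The bound $d\ge3$ in Theorem IV is sharp. In the plane, $E_1\cap E_2$ is a finite union of triangles and of ellipses cut by at most one line, and each has a semidefinite representable lifted hull \cite{AB}, \cite{BY}.
(b) The ``only if'' part used transversality at just one point. We do not settle the case in which $g_2 - \lambda g_1 = l_1l_2$ and the two hyperplanes meet in $E_1$.
(c) We have not tried to minimize the dimension $21$ in Theorem III.
\end{RE}

\end{document}
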